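\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\subjclass[2020]{Primary 57K10}

\begin{document}

\title{Knots that cannot be untied without raising their genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a knot of genus one and unknotting number two that cannot be unknotted by crossing changes without passing through a knot of larger genus. This answers a question of Ito. We also show that a rise in genus is unavoidable for some knots of every positive genus, and that a rise by one is always enough.
\end{abstract}

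\maketitle

\section{Introduction}\label{sec:intro}

An {\em unknotting sequence} for a knot $K\subset S^3$ is a finite sequence of knots that starts with $K$ and ends with the unknot, in which consecutive knots differ by a crossing change. Each change may be performed in any diagram. The least possible number of changes is the {\em unknotting number} $u(K)$. We write $g(K)$ for the Seifert genus of $K$. An unknotting sequence is {\em genus non-increasing} if none of its steps raises the genus.

The subject of this paper is the following question, posed by Ito~\cite[Section 2]{ito}.

\begin{question}\label{que:ito}
Does every knot have a genus non-increasing unknotting sequence?
\end{question}

As Ito observes, the answer is yes if the genus is replaced by the crossing number, the braid index, the bridge number, or the canonical genus. The answer is also trivially yes for knots of unknotting number one. For an arbitrary knot $K$, Ito proved that there is an unknotting sequence in which every knot has genus at most $g(K)+2$.

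We show that the answer to Question~\ref{que:ito} is no, and we determine exactly how much room is needed.

\begin{theorem}\label{thm:main}
Let $g\ge 1$ be an integer.
\begin{enumerate}
\item[(a)] There are infinitely many knots of genus $g$ for which every unknotting sequence contains a knot of genus greater than $g$.
\item[(b)] For $g=1$, there is such a knot with unknotting number two.
\item[(c)] Every knot of genus $g$ has an unknotting sequence in which all knots have genus at most $g+1$.
\end{enumerate}
\end{theorem}

The knot in (b) has the smallest genus and the smallest unknotting number that a counterexample can have. By (a), the bound in (c) is best possible for every $g\ge1$.

The proof gives a little more. Let $\mathcal G_g$ be the graph whose vertices are the knots of genus at most $g$, two of them being adjacent if they differ by a crossing change. Then for each $g\ge 1$ the graph $\mathcal G_g$ has infinitely many components, and all of them lie in one component of $\mathcal G_{g+1}$.

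\subsection{Related work}

In~\cite{ito}, Ito uses the HOMFLY polynomial to study genus non-increasing unknotting sequences of genus one knots in which every change turns a positive crossing into a negative one. He obtains lower bounds on their length, and an obstruction to their existence. These results depend on the restriction on signs, which is absent from Question~\ref{que:ito}. Our proof of (c) refines his proof of the bound $g(K)+2$.

Kegel, Lewark, Manikandan, Misev, Mousseau, and Silvero~\cite{kegel} consider a different constraint. They exhibit a fibered positive knot none of whose shortest unknotting sequences stays among the fibered positive knots.

The relation between crossing changes and minimal genus Seifert surfaces comes from Gabai's work~\cite{gabai}. It was developed by Scharlemann and Thompson~\cite{st2}, Kobayashi~\cite{kobayashi}, and Kalfagianni and Lin~\cite{kl}. A well-known consequence, also used in~\cite{ito}, is that a crossing change that does not raise the genus is a twist along an arc in a minimal genus Seifert surface. In particular, a knot of unknotting number one can be untied by twisting such a surface. By Theorem~\ref{thm:main}(b), for a knot of unknotting number two this may be impossible, no matter how many twists are allowed.

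Proving that a Seifert surface is unique by studying its complement is a classical method; see for instance Lyon~\cite{lyon}. To control the complement we use the high distance Heegaard splittings of Minsky, Moriah, and Schleimer~\cite{mms}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

We first describe the argument informally. Thicken a minimal genus Seifert surface to a handlebody. A twist along an arc of the surface usually changes the knot, but it does not change the handlebody. To alter the handlebody without raising the genus, one must at some point switch to another Seifert surface. We call a handlebody {\em rigid} if no such switch is ever available. A knot that comes from a rigid handlebody is then trapped.

For (a) we use handlebodies whose exteriors contain no essential surface of small complexity. For (b) we modify one of these so that its exterior acquires an essential annulus. The annulus provides an unknotting sequence of length two, and we show that it does not destroy rigidity. For (c) we follow a band as it passes through another band.

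\subsection{Surfaces and handlebodies}

All surfaces are compact and orientable. The {\em exterior} of a handlebody $H\subset S^3$ is the closure of $S^3\setminus H$. It is an irreducible $3$-manifold. Two Seifert surfaces for a knot are {\em isotopic} if they are related by an ambient isotopy that preserves the knot.

A {\em core surface} of $H$ is a connected surface $F$ in the interior of $H$, with one boundary component, such that $H$ is a regular neighbourhood of $F$. Every handlebody of genus $2g$ has core surfaces, and they have genus $g$. Any self-homeomorphism of $H$ takes core surfaces to core surfaces. A knot is {\em carried by} $H$ if it is isotopic to the boundary of a core surface of $H$.

\subsection{Rigid handlebodies}

\begin{definition}
A handlebody $H\subset S^3$ of genus $2g\ge 2$ is {\em rigid} if the following holds for every core surface $F$ of $H$: the knot $\partial F$ has genus $g$, and every Seifert surface of genus $g$ for $\partial F$ is isotopic to $F$.
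\end{definition}

Recall that a crossing change on $K$ is a full twist along a {\em crossing disk}, that is, a disk whose interior meets $K$ in two points of opposite sign. We need the following consequence of Gabai's work; see~\cite{st2} and~\cite[Theorem 2.1]{kl}.

\begin{fact}\label{fac:gabai}
If $K'$ is obtained from $K$ by a crossing change with crossing disk $D$, then $K$ has a Seifert surface of genus $\max\{g(K),g(K')\}$ disjoint from $\partial D$.
\end{fact}

\begin{lemma}\label{lem:trap}
Let $H$ be a rigid handlebody of genus $2g$, and let $K$ be carried by $H$. If $K'$ is obtained from $K$ by a crossing change and $g(K')\le g$, then $K'$ is carried by $H$.
\end{lemma}

\begin{proof}
Write $K=\partial F$, where $F$ is a core surface of $H$, and let $D$ be the crossing disk. By Fact~\ref{fac:gabai}, some Seifert surface of genus $g$ for $K$ misses $\partial D$. By rigidity this surface is isotopic to $F$. After moving $D$, we may therefore assume that $F$ misses $\partial D$ and is transverse to $D$.

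Then $F\cap D$ consists of closed curves and of one arc $\beta$, which joins the two points of $K\cap D$. Shrink $D$ to a thin neighbourhood of $\beta$ in $D$. This moves $\partial D$ by an isotopy in $S^3\setminus K$, and so it does not affect $K'$. Now $F\cap D=\beta$.

Choose coordinates on a cylinder $D\times[0,1]$ around $D$ in which $F$ is the flat band $\beta\times[0,1]$. Since regular neighbourhoods are unique up to isotopy, we may assume that $H$ meets this cylinder in a smaller round cylinder with the same axis. The crossing change rotates each slice $D\times\{t\}$ by the angle $\pm2\pi t$. These rotations preserve the smaller cylinder, and so they extend by the identity to a self-homeomorphism $\varphi$ of $H$. Thus $K'$ is the boundary of the core surface $\varphi(F)$.
\end{proof}

\subsection{Two sources of rigid handlebodies}

The next two lemmas supply the examples. They are proved in Sections~\ref{sec:many} and~\ref{sec:two}, after some preparation in Section~\ref{sec:insulated}.

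\begin{lemma}\label{lem:many}
For each $g\ge1$ there are infinitely many pairwise non-isotopic rigid handlebodies of genus $2g$.
\end{lemma}

\begin{lemma}\label{lem:two}
There is a rigid handlebody of genus two that carries a knot with unknotting number at most two.
\end{lemma}

\subsection{Passing one band through another}

\begin{lemma}\label{lem:upper}
Every knot of genus $g$ has an unknotting sequence in which all knots have genus at most $g+1$.
\end{lemma}

\begin{proof}
Draw a Seifert surface of genus $g$ in the usual way, as a disk with $g$ interleaved pairs of bands. We use two operations: adding a full twist to a band, and switching a crossing of two pieces of band. Both produce an embedded surface of genus $g$. By switching band crossings we can make the cores of the bands descending, so that each band is unknotted and lies on a level of its own. We can then remove the twists from the bands. The boundary of the resulting surface is the unknot.

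Adding a full twist to a band is one crossing change of the boundary. So it suffices to realize a switch of a band crossing by crossing changes through knots of genus at most $g+1$.

Let the projections of the two pieces of band overlap in the square $[-1,1]^2$. The sides $x=\pm1$ lie on the edges of one piece, and the sides $y=\pm1$ lie on the edges of the other. Over this square, place the first piece in the plane $z=0$ and the second in the plane $z=t+2x+y$. As $t$ decreases from $4$ to $-4$, the second piece passes through the first. The boundary undergoes one crossing change at each of the times $t=3,1,-1,-3$.

The three intermediate knots occur at $t=2,0,-2$. Each bounds an immersed surface of genus $g$ whose singular set is the single arc $t+2x+y=0$. This arc is a clasp singularity for $t=\pm2$, and a ribbon singularity for $t=0$. In either case, the oriented cut-and-paste along the arc yields a Seifert surface for the same knot and lowers the Euler characteristic by two. Hence each intermediate knot has genus at most $g+1$.
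\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be a rigid handlebody of genus $2g$. All knots carried by $H$ have genus $g$, and so the unknot is not among them. By Lemma~\ref{lem:trap}, these knots form a union of components of $\mathcal G_g$. Therefore every unknotting sequence for one of them contains a knot of genus greater than $g$.

A knot carried by a rigid handlebody determines that handlebody up to isotopy, as the regular neighbourhood of its unique minimal genus Seifert surface. Thus Lemma~\ref{lem:many} implies (a), and it also shows that $\mathcal G_g$ has infinitely many components.

Let $K$ be the knot in Lemma~\ref{lem:two}. It has genus one, and each of its unknotting sequences contains a knot of genus at least two. In particular $u(K)\ge2$, and so $u(K)=2$. This proves (b). Finally, (c) is Lemma~\ref{lem:upper}.
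\end{proof}

\section{Surfaces in the exterior of a handlebody}\label{sec:insulated}

In this section $M$ is the exterior of a handlebody of genus at least two, and surfaces in $M$ are properly embedded. A surface with nonempty boundary is {\em incompressible} if each of its components is $\pi_1$-injective. In particular, all disks count as incompressible. A connected surface is {\em boundary-parallel} if it is parallel, through a product region, to a subsurface of $\partial M$. A connected incompressible surface is {\em essential} if it is boundary-incompressible and not boundary-parallel.

We use four known results. The first is due to Waldhausen~\cite[Proposition 3.1 and Corollary 3.2]{waldhausen}.

\begin{fact}\label{fac:wald}
Let $\Sigma$ be a surface other than a sphere. A connected incompressible surface in $\Sigma\times[0,1]$ whose boundary is nonempty and lies in $\Sigma\times\{0\}$ is parallel to a subsurface of $\Sigma\times\{0\}$.
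\end{fact}

It follows that every nonempty finite family of disjoint, incompressible, boundary-parallel surfaces has an {\em outermost} member, whose product region meets no other member.

The second result is due to Scharlemann and Thompson~\cite{st1}.

\begin{fact}\label{fac:st}
Any two minimal genus Seifert surfaces for a knot are joined, up to isotopy, by a finite sequence of minimal genus Seifert surfaces in which consecutive surfaces have disjoint interiors.
\end{fact}

The remaining two concern the {\em distance} of a Heegaard splitting $V\cup_S W$. This is the least distance, in the curve graph of $S$, between a curve that bounds a disk in $V$ and a curve that bounds a disk in $W$. The next statement is the main theorem of~\cite{mms}.

\begin{fact}\label{fac:mms}
For all integers $k\ge2$ and $d$, there is a knot in $S^3$ whose exterior has a Heegaard splitting of genus $k$ and distance greater than $d$.
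\end{fact}

The last result is due to Scharlemann~\cite{scharlemann}. It extends a theorem of Hartshorn~\cite{hartshorn} on closed surfaces, and the case of a disk goes back to Casson and Gordon~\cite{cg}.

\begin{fact}\label{fac:sch}
If $M$ contains an essential surface $Q$, then every Heegaard splitting of $M$ has distance at most $2-\chi(Q)$.
\end{fact}

The following standard remark lets us pass from essential surfaces to incompressible ones.

\begin{observation}\label{obs:collar}
Let $Q$ be a connected incompressible surface in $M$, and let $Q_1$ be obtained from $Q$ by a boundary compression. Then $Q_1$ is incompressible. If all components of $Q_1$ are boundary-parallel, then so is $Q$.
\end{observation}

\begin{proof}
The surface $Q_1$ is homotopic in $M$ to $Q$ cut along an arc, and so it is incompressible. If its components are boundary-parallel, then an isotopy fixed on $\partial M$ pushes them into a collar of $\partial M$, starting with an outermost one. We recover $Q$ from $Q_1$ by adding a band that runs parallel to an arc in $\partial M$. Thus $Q$ is isotopic to a surface in the collar, and Fact~\ref{fac:wald} applies.
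\end{proof}

\begin{definition}
Let $n\ge1$. A handlebody in $S^3$ is {\em $n$-insulated} if every connected incompressible surface $Q$ in its exterior with $\partial Q\ne\emptyset$ and $\chi(Q)\ge -n$ is boundary-parallel.
\end{definition}

Since the definition includes disks, the exterior of an $n$-insulated handlebody has incompressible boundary.

\begin{proposition}\label{pro:insulated}
For all $h\ge2$ and $n\ge1$, there is an $n$-insulated handlebody of genus $h$.
\end{proposition}

\begin{proof}
By Fact~\ref{fac:mms}, the exterior of some knot $J$ has a Heegaard splitting $V\cup_S W$ of genus $h+1$ and distance greater than $n+2$. Here $W$ is a handlebody, and $V$ is a compression body whose other boundary component is the torus $\partial N(J)$. The union $V\cup N(J)$ is a handlebody of genus $h+1$.

Choose a non-separating disk in $V$ with boundary on $S$. Let $V'\subset V$ be a regular neighbourhood of the union of $S$ and this disk, and let $H$ be the closure of $(V\cup N(J))\setminus V'$. Then $H$ is a handlebody of genus $h$, and $V'\cup_S W$ is a Heegaard splitting of its exterior $M$. A curve that bounds a disk in $V'$ also bounds a disk in $V$. Hence this splitting has distance greater than $n+2$ as well. By Fact~\ref{fac:sch}, $M$ contains no essential surface with Euler characteristic at least $-n$.

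Let $Q$ be a connected incompressible surface in $M$ with $\partial Q\ne\emptyset$ and $\chi(Q)\ge-n$. We show that $Q$ is boundary-parallel by induction on $-\chi(Q)$. If $Q$ is boundary-incompressible, which includes the case of a disk, this follows from the previous paragraph. Otherwise we boundary-compress $Q$. This cuts $Q$ along an essential arc, and so each resulting component has Euler characteristic greater than $\chi(Q)$. These components are boundary-parallel by induction, and so is $Q$ by Observation~\ref{obs:collar}.
\end{proof}

We close the section with the criterion for uniqueness that is used in both constructions.

\begin{proposition}\label{pro:unique}
Let $F$ be a core surface of $H$ that has minimal genus among the Seifert surfaces for $\partial F$, and let $M$ be the exterior of $H$. Suppose that every incompressible surface in $M$ that is homeomorphic to $F$, and whose boundary separates $\partial M$, is boundary-parallel. Then every minimal genus Seifert surface for $\partial F$ is isotopic to $F$.
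\end{proposition}

\begin{proof}
By Fact~\ref{fac:st} and induction, it suffices to consider a minimal genus Seifert surface $F'$ whose interior is disjoint from $F$. The exterior of the knot $\partial F$, cut along $F$, is homeomorphic to $M$. Under this identification, $F'$ is a surface in $M$ whose boundary divides $\partial M$ into two copies of $F$. Since $F'$ has minimal genus, it is incompressible in the knot exterior, and hence in $M$. By hypothesis it is parallel to one of the two copies of $F$, and so it is isotopic to $F$.
\end{proof}

\section{Proof of Lemma~\ref{lem:many}}\label{sec:many}

\begin{proposition}\label{pro:rigid}
Every $(2g-1)$-insulated handlebody of genus $2g$ is rigid.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:many}, assuming Proposition~\ref{pro:rigid}]
For each $n\ge 2g-1$, Proposition~\ref{pro:insulated} gives an $n$-insulated handlebody of genus $2g$, and it is rigid. The exterior $M$ of any such handlebody has $H_2(M,\partial M)\ne0$. Hence $M$ contains a connected non-separating incompressible surface. This surface has nonempty boundary, because $M\subset S^3$, and it is not boundary-parallel. So no handlebody of genus $2g$ is $n$-insulated for all $n$, and the handlebodies above fall into infinitely many isotopy classes.
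\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rigid}]
Let $H$ be such a handlebody, with exterior $M$. Let $F$ be a core surface of $H$, and let $K=\partial F$. Since $\chi(F)=1-2g$, Proposition~\ref{pro:unique} reduces our task to proving that $g(K)=g$.

We first check that $\partial H$ is incompressible in $S^3\setminus K$. It is incompressible in $M$ by hypothesis. Let $D$ be a disk in $H\setminus K$ with boundary on $\partial H$. It meets $F$ in closed curves. These bound disks in $F$, because $F$ is $\pi_1$-injective in $H$. By cutting and pasting we obtain a disk with the same boundary that misses $F$. Since $H\setminus F\cong\partial H\times[0,1)$, the curve $\partial D$ is inessential in $\partial H$.

Now let $\Sigma$ be a minimal genus Seifert surface for $K$, isotoped to meet $\partial H$ in as few curves as possible. Both surfaces are incompressible in the irreducible manifold $S^3\setminus K$, and so none of these curves bounds a disk in either surface. It follows that each component $P$ of $\Sigma\cap M$ is incompressible in $M$ and satisfies
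\[
\chi(P)\ge\chi(\Sigma)\ge 1-2g .
\]
Thus all these components are boundary-parallel. If there were any, we could push an outermost one into $H$ and reduce the number of curves. Therefore $\Sigma\subset H$.

Consequently $K$ is a product of $g(K)$ commutators in the free group $\pi=\pi_1(H)$. On the other hand, $K=\partial F$ represents $[a_1,b_1]\cdots[a_g,b_g]$ for a basis $a_1,b_1,\ldots,a_g,b_g$ of $\pi$. The image of this element in
\[
[\pi,\pi]/[\pi,[\pi,\pi]]\cong\textstyle\bigwedge^2\mathbb Z^{2g}
\]
is $\sum_i a_i\wedge b_i$, which has rank $2g$. The image of a product of $g(K)$ commutators has rank at most $2g(K)$. Hence $g(K)\ge g$, and so $g(K)=g$.
\end{proof}

\section{Proof of Lemma~\ref{lem:two}}\label{sec:two}

We start with the construction. Let $H_0$ be a $1$-insulated handlebody of genus two, and let $E$ be its exterior. Let $\Delta_r$ denote the disk of radius $r$ about the origin $o$ of the plane, and let $p=(1,0)$. Write
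\[
H_0=(\Delta_2\times[-1,1])\cup h_+\cup h_- ,
\]
where $h_\pm$ is a $1$-handle attached to $\Delta_2\times\{\pm1\}$ along small disks around $(o,\pm1)$ and $(p,\pm1)$.

Let $a$ be the circle $\partial\Delta_1\times\{0\}$. Let $b$ be the circle formed by the two segments $\{o,p\}\times[-1,1]$ and the cores of $h_+$ and $h_-$. Take the annulus $\partial\Delta_1\times[-\frac12,\frac12]$, and attach to it a thin band that follows $b$ from $(p,\frac12)$ through $h_+$, down the axis $\{o\}\times[-1,1]$, and through $h_-$ to $(p,-\frac12)$. We frame the band so that the resulting surface $F_0$ is orientable. Then $F_0$ is a once-punctured torus that collapses to $a\cup b$.

Let $H$ be a thin regular neighbourhood of $F_0$, and let $M$ be the exterior of $H$. The surface
\[
A=(\Delta_1\times\{0\})\cap M
\]
is a properly embedded annulus in $M$.

Since $H_0$ is a regular neighbourhood of $(\Delta_1\times\{0\})\cup b$, we may identify $M$ cut along $A$ with $E$. Thus $A$ is non-separating. It leaves two copies $A_+$ and $A_-$ in $\partial E$, whose cores are meridians of $h_+$ and $h_-$, respectively. These cores are essential and non-parallel in $\partial E$, and the closure $R$ of $\partial E\setminus(A_+\cup A_-)$ is a sphere with four holes. The surface $R$ is also $\partial M$ cut along $\partial A$. As $R$ is connected, each component of $\partial A$ is non-separating in $\partial M$.

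The lemma rests on the following two propositions.

\begin{proposition}\label{pro:unknot}
The knot $\partial F_0$ has unknotting number at most two.
\end{proposition}

\begin{proposition}\label{pro:nosurface}
The boundary of $M$ is incompressible. Moreover, $M$ contains no separating essential annulus and no separating essential once-punctured torus.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:two}, assuming Propositions~\ref{pro:unknot} and~\ref{pro:nosurface}]
Since $H$ carries $\partial F_0$, it remains to show that $H$ is rigid. Let $F$ be any core surface of $H$. A compressing disk for $F$ would be a compressing disk for $\partial M$ in $M$. So $F$ is an incompressible Seifert surface of genus one. Hence $\partial F$ is knotted, and $F$ has minimal genus.

Let $Q$ be an incompressible once-punctured torus in $M$ whose boundary separates $\partial M$. By Proposition~\ref{pro:unique}, it suffices to show that $Q$ is boundary-parallel. We have $H_2(M)=0$, and so the map $H_2(M,\partial M)\to H_1(\partial M)$ is injective. Therefore $Q$ is null-homologous, and it separates $M$. By Proposition~\ref{pro:nosurface} it is not essential, and so we may assume that it is boundary-compressible.

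An essential arc in a once-punctured torus is non-separating. Thus a boundary compression turns $Q$ into an incompressible annulus $Q_1$. This annulus is homologous to $Q$, and so it is separating and cannot be essential. Hence $Q_1$ is boundary-parallel, or it boundary-compresses to a disk. Such a disk is boundary-parallel, since $M$ is irreducible and has incompressible boundary. In either case, Observation~\ref{obs:collar} shows that $Q_1$ and $Q$ are boundary-parallel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:unknot}]
The knot $\partial F_0$ is a band sum of the two circles $a_\pm=\partial\Delta_1\times\{\pm\frac12\}$. The interior of the disk $D_+=\Delta_1\times\{\frac12\}$ misses $a_-$, and the band passes through it exactly once, near $(o,\frac12)$.

Drag this part of the band horizontally, in the direction opposite to $p$, until it has crossed $a_+$. Each of the two edges of the band crosses $a_+$ once, and so this amounts to two crossing changes. Afterwards the band misses the interior of $D_+$. The union of $D_+$ and the band is then an embedded disk that meets $a_-$ only in the arc where the band is attached. Sliding across this disk is an isotopy from the new knot to $a_-$, which is unknotted.
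\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:nosurface}]
Recall that $\partial E$ is incompressible in $E$. Since the cores of $A_\pm$ are essential in $\partial E$, the annulus $A$ is incompressible. It is also boundary-incompressible. Indeed, a boundary-compressing disk would be a disk in $E$ whose boundary crosses the core of $A_+$ or of $A_-$ exactly once, and such a curve is essential in $\partial E$.

If $\partial M$ had a compressing disk, then the usual innermost circle and outermost arc arguments would give one disjoint from $A$. Its boundary would lie in $R$ and bound a disk in $\partial E$. That disk cannot contain $A_+$ or $A_-$, and so it lies in $R$, a contradiction. Hence $\partial M$ is incompressible.

Suppose now that $Q$ is a separating essential annulus or once-punctured torus in $M$. Isotope $Q$ so that $Q\cap A$ has as few components as possible. Both surfaces are incompressible and boundary-incompressible, and $M$ is irreducible with incompressible boundary. Therefore no component of $Q\cap A$ cuts off a disk from $Q$ or from $A$. In particular, $Q\cap A$ consists only of spanning arcs of $A$, or only of circles parallel to the core of $A$.

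Cutting $Q$ along $A$ gives a family of connected surfaces in $E$, which we call {\em pieces}. Each piece is incompressible, has nonempty boundary, and has Euler characteristic at least $-1$. Since $H_0$ is $1$-insulated, each piece $P$ is parallel in $E$ to a subsurface $P'$ of $\partial E$. If $Q\cap A\neq\emptyset$, then every piece meets $A_+\cup A_-$, because $Q$ is connected.

We use the following remark twice.

\smallskip
\noindent$(*)$ {\em Let $P$ be an outermost piece, and let $\delta$ be a proper arc of $P'$ that lies in the interior of $R$. Then the parallel copy of $\delta$ in $P$ cuts off a disk from $Q$.}
\smallskip

\noindent Indeed, the ends of $\delta$ lie on $\partial Q$. If the conclusion failed, the disk between $\delta$ and its copy in the product region would be a boundary-compressing disk for $Q$.

\smallskip
{\em Step 1: $Q\cap A$ contains no arcs.} Suppose that it does, and let $P$ be an outermost piece. Then $P'\cap(A_+\cup A_-)$ is a nonempty union of rectangles. Let $\rho$ be one of them. Two opposite sides of $\rho$ are arcs $\lambda,\lambda'$ of $Q\cap A$, and the other two lie in $\partial R$.

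Push either of the latter two sides slightly into $R$, and apply $(*)$ to it. The disk that is cut off from $Q$ contains no arc of $Q\cap A$, since all these arcs are essential in $Q$. So this disk lies in $P$, on the side away from $\lambda$ and $\lambda'$. It follows that $P'$ is the union of $\rho$ and two disks in $R$. Pushing $P$ across its product region and through $\rho$ now removes $\lambda$ and $\lambda'$ from $Q\cap A$. This contradicts minimality.

\smallskip
{\em Step 2: there is only one piece.} This is clear if $Q\cap A=\emptyset$. So suppose that $Q\cap A$ is a nonempty family of circles. Then no piece is a disk. We claim that no piece is an annulus either.

The product region of an annular piece is a solid torus, and so any piece inside it is also an annulus. Thus, if there is an annular piece, then there is an outermost annular piece $P$. Say that $P$ meets $A_+$. The other boundary circle of $P$ does not lie on $A_-$, because the cores of $A_+$ and $A_-$ are not parallel in $\partial E$. If it lies on $A_+$, then $P'\subset A_+$, and pushing $P$ through $A$ removes two circles from $Q\cap A$. If it lies in $R$, then we push $P$ across its product region, sliding this circle along $\partial M$ past $\partial A$. This removes one circle from $Q\cap A$. Both cases contradict minimality, and the claim follows.

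Cutting an annulus along essential circles leaves annuli. So $Q$ is a once-punctured torus, and $Q\cap A$ contains neither two circles that are parallel in $Q$ nor a circle parallel to $\partial Q$. Hence $Q\cap A$ is a single circle that does not separate $Q$, and there is only one piece.

\smallskip
{\em Step 3: the contradiction.} Let $P$ be the only piece, and let $c$ be a component of $\partial Q$. Let $P''$ be the component of $P'\cap R$ that contains $c$. Each boundary circle of $P''$ is a component of $\partial Q$ or of $\partial R$, and so it is homotopically nontrivial in $M$. In particular, $P''$ is not a disk.

Suppose that $P''$ is not an annulus joining $c$ to a component of $\partial R$. Then $P''$ contains a proper arc $\delta$, with both ends on $\partial Q$, that does not cut off a disk from $P''$. The copy of $\delta$ in $P$ does not cut off a disk from $Q$ either, since such a disk would contain the copy of a boundary circle of $P''$. This contradicts $(*)$.

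Thus every component of $\partial Q$ is parallel, within $P'\cap R$, to a component of $\partial A$. In particular, it is non-separating in $\partial M$. Since $Q$ separates $M$, it cannot have just one boundary component. Hence $Q$ is an annulus, and by Step 2 it is disjoint from $A$. The annulus $P'$ then consists of $A_+$ or $A_-$ together with two collars in $R$, and so $Q$ is parallel to $A$. This is impossible, because $A$ is non-separating.
\end{proof}

\section{Open questions}

We obtained unknotting number two only in genus one. Is there, for every $g\ge2$, a knot of genus $g$ and unknotting number two with no genus non-increasing unknotting sequence?

Our examples rely on Fact~\ref{fac:mms}, and we have not tried to estimate their crossing numbers. What is the smallest crossing number of a knot with no genus non-increasing unknotting sequence? Is there an algorithm that decides whether a given knot has such a sequence?

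Finally, Ito~\cite{ito} conjectures that every knot $K$ has an unknotting sequence with $u(K)$ steps along which the crossing number never increases. Theorem~\ref{thm:main}(b) shows that the corresponding statement for the genus fails already when $u(K)=2$. Our argument says nothing about the crossing number, for which we know of no substitute for Fact~\ref{fac:gabai}.

\end{document}
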